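\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[USenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\gbd}{\omega_0}
\newcommand{\argument}{\mathord{\,\cdot\,}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\newcommand{\duality}[2]{\left\langle #1,#2\right\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumptions}[definition]{Assumptions}
\newtheorem{remarks}[definition]{Remarks}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of local eventual positivity]{An Elementary Proof of the Criteria for Local Eventual Positivity of Operator Semigroups}
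\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Arora's criterion for uniform local eventual positivity of $C_0$-semigroups on Banach lattices. The original proof relies on Thieme's convergence theorem for semigroups that are norm continuous at infinity. We replace that theorem, and the spectral theory behind it, by an estimate of one integral over a short time interval, which comes down to $2/\pi>1/2$. The order-theoretic part requires only the uniform boundedness principle, and it also yields the criterion for individual local eventual positivity.
\end{abstract}

\maketitle

\section{Introduction}

The solutions of an evolution equation may change sign at first and yet be positive at all large times. Daners, Gl\"uck, and Kennedy developed a theory of this phenomenon for $C_0$-semigroups in~\cite{DGKa,DGKb}, and Daners and Gl\"uck~\cite{DG} found conditions under which the waiting time is independent of the initial value; see~\cite{ISem} for a recent account. For some equations, such as the biharmonic heat equation on $\bbR^d$~\cite{GG}, positivity emerges only on parts of the domain. Arora~\cite{Arora} described local behaviour of this kind by the positivity of $Se^{tA}T$ for large $t$, where the positive operators $S$ and $T$ play the roles of a restriction and an extension. She proved an individual criterion~\cite[Theorem~3.3]{Arora} and a uniform criterion~\cite[Theorem~4.4]{Arora}. The latter is the deeper one, and it is our main subject.

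The difficulty in the uniform criterion is to show that the rescaled semigroup converges in operator norm. In~\cite{Arora}, this is obtained from Thieme's theorem on essentially norm continuous semigroups~\cite[Theorem~2.7]{Thieme}, together with the equivalence of essential norm continuity and norm continuity at infinity~\cite{Blake,NP}. (Thieme's characterization of convergence was later recovered in~\cite{KT}.) Alternatively, one can split off the leading eigenspace and appeal to the spectral theory of Mart\'{\i}nez and Maz\'on~\cite{MM}, as in~\cite[Section~7]{Arora}. Convergence is then turned into positivity by extending the operators to an AL-space completion and estimating them in a gauge norm.

Our proof uses none of these convergence or spectral mapping theorems. It obtains norm convergence directly from Lemma~\ref{lem:decay}, whose proof takes about ten lines. It also needs no completion, extension of operators, or gauge norm. Its only tools are the uniform boundedness principle and the textbook facts listed in Section~\ref{sec:prelim}. The individual criterion already had a short proof; we include it because it follows from the same order estimate.

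\subsection*{Organization of the article}

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:individual} contains the order estimate and the individual criterion, and Section~\ref{sec:uniform} the uniform criterion. Our statements include two normalizations that are made in the proofs of~\cite{Arora} but are absent from the statements there. Remarks~\ref{rem:normalization} show that they are necessary, so no generality is lost.

The plan of placing a convergent semigroup between two smoothing operators is taken from~\cite[Theorem~5.2]{DGKb} and~\cite[Theorem~3.1]{DG}, as it is in~\cite{Arora}. The contribution of this note is the proof of Lemma~\ref{lem:decay}, whose antecedents we discuss in Section~\ref{sec:uniform}, and the resulting elementary route to the theorem.

\section{Terminology and preliminaries}
\label{sec:prelim}

\subsection*{Banach lattices}

Let $G$ be a complex Banach lattice with real part $G_\bbR$, positive cone $G_+$, and dual $G'$; see~\cite{Schaefer}. We write $z>0$ if $z\in G_+\setminus\{0\}$. For $v\in G_+$, the ideal $G_v$ consists of all $z$ with $\modulus{z}\le mv$ for some $m\ge0$, and $z\gg_v0$ means that $z\ge cv$ for some $c>0$. A functional $\eta$ is \emph{strictly positive} if $\duality{\eta}{z}>0$ whenever $z>0$. A bounded operator is \emph{real} if it maps real vectors to real vectors; positive operators are real. Recall that $z\in G_\bbR$ is positive if and only if $\duality{g}{z}\ge0$ for all $g\in G'_+$.

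\subsection*{Operator semigroups and spectral theory}

Let $B$ generate a $C_0$-semigroup $(e^{tB})_{t\ge0}$ on a complex Banach space. We denote the spectral bound by $s(B)$, the growth bound by $\gbd(B)\geq s(B)$, and the resolvent by $\Res(\lambda,B)=(\lambda-B)^{-1}$. The spectral bound is a \emph{dominant spectral value} if it belongs to $\sigma(B)$ and all other spectral values have smaller real part. Following~\cite{MM}, the semigroup is called \emph{norm continuous at infinity} if $\gbd(B)>-\infty$ and
\[
	\lim_{t\to\infty}\limsup_{r\to0}\norm{e^{(t+r)(B-\gbd(B))}-e^{t(B-\gbd(B))}}=0.
\]
We use the following standard facts.
\begin{enumerate}[(F1)]
	\item For every vector $y$, every $\lambda\in\bbC$, and every $h>0$,
	\[
		(\lambda-B)\int_0^h e^{-\lambda r}e^{rB}y\,dr=y-e^{-\lambda h}e^{hB}y.
	\]
	For $\lambda>\gbd(B)$, the same integral over $(0,\infty)$ equals $\Res(\lambda,B)y$ \cite[Lemma~II.1.9 and Theorem~II.1.10]{EN}.

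	\item The spectral radius of $e^{hB}$ is $e^{h\gbd(B)}$ for $h>0$. Every boundary point of the spectrum of an operator is an approximate eigenvalue \cite[Propositions~IV.2.2 and~IV.1.10]{EN}.

	\item If $\lambda_0$ is a simple pole of $\Res(\argument,B)$, then its spectral projection $P$ commutes with the semigroup and has range $\ker(\lambda_0-B)$. The generator of the restricted semigroup on $\ker P$ has spectrum $\sigma(B)\setminus\{\lambda_0\}$ \cite[Section~IV.1]{EN}, \cite[Section~VIII.8]{Yosida}.
\end{enumerate}

\subsection*{Main definitions}

The two criteria share the following hypotheses.

\begin{assumptions}
\label{ass}
Let $E$, $F$, and $G$ be complex Banach lattices.
\begin{enumerate}[(a)]
	\item The operator $A$ generates a $C_0$-semigroup of real operators on $F$, and $S\in\calL(F,G)$ and $T\in\calL(E,F)$ are positive.

	\item The elements $u\in F$ and $\phi\in F'$ are such that $v:=Su$ is positive and $\eta:=T'\phi$ is strictly positive.

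	\item The spectral bound $s(A)\in\bbR$ is an eigenvalue, and its eigenspace is spanned by a vector $x$ with $Sx\gg_v0$. There is $\psi\in\ker(s(A)-A')$ with $T'\psi\gg_\eta0$ and $\duality{\psi}{x}=1$.
\end{enumerate}
\end{assumptions}

\begin{definition}[\cite{Arora}]
The family $(Se^{tA}T)_{t\ge0}$ is \emph{individually eventually strongly positive with respect to $v$} if each $0<f\in E$ admits a time $t_0$ such that $Se^{tA}Tf\gg_v0$ for $t\ge t_0$. It is \emph{uniformly} so if one $t_0$ serves for all $f$. The individual notion for $S\Res(\argument,A)T$ \emph{at $s(A)$} requires that, for each $f>0$, we have $S\Res(\lambda,A)Tf\gg_v0$ for all $\lambda>s(A)$ close enough to $s(A)$.
\end{definition}

The assumptions determine the only possible limit of the semigroup. Suppose that $s(A)=0$ and that $e^{tA}y$ converges as $t\to\infty$. The limit is fixed by the semigroup, so it lies in $\ker A=\bbC x$. Moreover, $\duality{\psi}{e^{tA}y}$ is constant by (F1) with $\lambda=0$. Hence
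\begin{equation}
\label{eq:limit}
	\lim_{t\to\infty}e^{tA}y=\duality{\psi}{y}x.
\end{equation}

\section{Sufficient conditions for individual local eventual positivity}
\label{sec:individual}

We begin with the order estimate that underlies both criteria.

\begin{lemma}
\label{lem:order}
Under Assumptions~\ref{ass}, let $V\in\calL(F,G)$ be real with $VF\subseteq G_v$ and $Vx=Sx$. Then there are $c,C>0$ such that, for all $y\in F_\bbR$ and $f\in E_+$,
\[
	Vy\ge\Big(c\duality{\eta}{f}-C\norm{y-\duality{\psi}{Tf}x}\Big)v.
\]
\end{lemma}

\begin{proof}
The set $\{V'g: g\in G'_+,\ \duality{g}{v}\le1\}$ is bounded at each $z\in F$, since $\modulus{Vz}\le mv$ gives $\modulus{\duality{V'g}{z}}\le m$. By uniform boundedness and scaling, there is $C>0$ with $\norm{V'g}\le C\duality{g}{v}$ for all $g\in G'_+$. Testing against these $g$ shows that
\[
	Vz\ge-C\norm{z}v\qquad\text{whenever $Vz$ is real.}
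\]
Take $z=y-\duality{\psi}{Tf}x$, for which $Vz=Vy-\duality{T'\psi}{f}Sx$ is real. The claim follows because Assumption~\ref{ass}(c) gives $\duality{T'\psi}{f}Sx\ge c\duality{\eta}{f}v$ with $c>0$ independent of $f$.
\end{proof}

The next result is~\cite[Theorem~3.3]{Arora}. It is not needed for Section~\ref{sec:uniform}.

\begin{theorem}
\label{thm:individual}
Under Assumptions~\ref{ass}, suppose that $e^{t(A-s(A))}$ converges strongly as $t\to\infty$.
\begin{enumerate}[\upshape (i)]
	\item If $Se^{t_1A}F\subseteq G_v$ for some $t_1>0$, then for each $0<f\in E$ there are $t_0,\varepsilon>0$ with $Se^{t(A-s(A))}Tf\ge\varepsilon v$ for all $t\ge t_0$. In particular, $(Se^{tA}T)_{t\ge0}$ is individually eventually strongly positive with respect to $v$.

	\item If $SD(A)\subseteq G_v$, then $S\Res(\argument,A)T$ is individually eventually strongly positive with respect to $v$ at $s(A)$.
\end{enumerate}
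\end{theorem}

\begin{proof}
We may assume that $s(A)=0$. Fix $f>0$, so that $\duality{\eta}{f}>0$.

(i) Apply Lemma~\ref{lem:order} to $V=Se^{t_1A}$ and $y=e^{(t-t_1)A}Tf$. Then $Vy=Se^{tA}Tf$, and $y\to\duality{\psi}{Tf}x$ as $t\to\infty$ by~\eqref{eq:limit}.

(ii) The semigroup is bounded, so (F1), \eqref{eq:limit}, and dominated convergence give
\[
	\lambda\Res(\lambda,A)Tf=\int_0^\infty e^{-r}e^{(r/\lambda)A}Tf\,dr\to\duality{\psi}{Tf}x\qquad\text{as }\lambda\downarrow0.
\]
Apply Lemma~\ref{lem:order} to $V=S\Res(1,A)$ and $y=\lambda Tf+(1-\lambda)\lambda\Res(\lambda,A)Tf$. Then $Vy=\lambda S\Res(\lambda,A)Tf$ by the resolvent identity, and $y\to\duality{\psi}{Tf}x$ as $\lambda\downarrow0$.
\end{proof}

\section{Sufficient conditions for uniform local eventual positivity}
\label{sec:uniform}

We come to the main theorem, which is~\cite[Theorem~4.4]{Arora}. Here neither convergence nor boundedness of the rescaled semigroup is assumed.

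\begin{theorem}
\label{thm:uniform}
Under Assumptions~\ref{ass}, suppose that $(e^{tA})_{t\ge0}$ is norm continuous at infinity and that the following hold.
\begin{enumerate}[\upshape (a)]
	\item The spectral bound $s(A)$ is a dominant spectral value and a simple pole of $\Res(\argument,A)$.

	\item There are $t_1,t_2>0$ with $Se^{t_1A}F\subseteq G_v$ and $T'(e^{t_2A})'F'\subseteq(E')_\eta$.
\end{enumerate}
Then there are $t_0,\varepsilon>0$ such that
\[
	Se^{t(A-s(A))}Tf\ge\varepsilon\duality{\eta}{f}v\qquad\text{for all }f\in E_+\text{ and }t\ge t_0.
\]
In particular, $(Se^{tA}T)_{t\ge0}$ is uniformly eventually strongly positive with respect to $v$.
\end{theorem}

The proof rests on the following lemma. For semigroups that are norm continuous at infinity, its conclusion is known from the peripheral spectral mapping theorem of Mart\'{\i}nez and Maz\'on~\cite[Theorem~1.2]{MM}. The idea of taking Fourier coefficients along the orbits of approximate eigenvectors comes from the textbook treatment of eventually norm continuous semigroups~\cite[Lemma~IV.3.9]{EN}. That argument extracts a limit function by the Arzel\`a--Ascoli theorem and then uses uniqueness of Fourier series to find a non-zero coefficient. We avoid both steps by choosing the period so short that the coefficient of lowest frequency is visibly non-zero. For an earlier use of (F1) to relate short-time estimates to the resolvent, see Kato~\cite{Kato}.

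\begin{lemma}
\label{lem:decay}
Let $B$ generate a $C_0$-semigroup on a complex Banach space, with $\gbd(B)\le0$ and $\sigma(B)\cap i\bbR=\emptyset$. If there are $\tau,h>0$ such that
\begin{equation}
\label{eq:half}
	\norm{e^{(\tau+r)B}-e^{\tau B}}\le\tfrac12\qquad\text{for }0\le r\le h,
\end{equation}
then $\gbd(B)<0$.
\end{lemma}

\begin{proof}
Decrease $h$ so that $\tau=Nh$ with $N\in\bbN$, and suppose that $\gbd(B)=0$. By (F2), $e^{hB}$ has an approximate eigenvalue of modulus one, which we write as $e^{i\beta h}$ with $\beta\in[-\pi/h,\pi/h]$. Choose unit vectors $y_n$ with $e^{hB}y_n-e^{i\beta h}y_n\to0$. Then $(e^{hB})^Ny_n-e^{iN\beta h}y_n\to0$, so $\norm{e^{\tau B}y_n}\to1$. By (F1),
\[
	z_n:=\int_0^he^{-i\beta r}e^{rB}y_n\,dr=\Res(i\beta,B)\big(y_n-e^{-i\beta h}e^{hB}y_n\big)\to0.
\]
Put $a:=\int_0^he^{-i\beta r}\,dr$. From~\eqref{eq:half} we get
\[
	\norm{e^{\tau B}z_n-a\,e^{\tau B}y_n}
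	=\norm{\int_0^he^{-i\beta r}\big(e^{(\tau+r)B}-e^{\tau B}\big)y_n\,dr}\le\frac h2,
\]
and letting $n\to\infty$ yields $\modulus{a}\le h/2$. This is absurd, since
\[
	\modulus{a}=\int_{-h/2}^{h/2}\cos(\beta r)\,dr\ge\int_{-h/2}^{h/2}\cos(\pi r/h)\,dr=\frac{2h}{\pi}>\frac h2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Adding a real constant to $A$ changes neither the hypotheses nor the conclusion. We may thus assume that $\gbd(A)=0$, and hence $s(A)\le0$.

\emph{Step 1: Convergence.} Let $P$ be the spectral projection for $s(A)$, and let $B$ generate the restricted semigroup on $\ker P$. Then $\gbd(B)\le0$. By (F3) and dominance, $\sigma(B)$ lies in the open left half-plane. Norm continuity at infinity gives~\eqref{eq:half} for $A$ with some $\tau,h>0$, and therefore also for $B$. So $\gbd(B)<0$ by Lemma~\ref{lem:decay}. Now
\[
	e^{tA}=e^{ts(A)}P+e^{tB}(I-P)
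\]
does not decay exponentially, because $\gbd(A)=0$. Hence $s(A)=0$ and $\norm{e^{tA}-P}\to0$ as $t\to\infty$.

\emph{Step 2: Positivity.} Let $W=e^{t_2A}T$. The set $\{Wf:f\in E_+,\ \duality{\eta}{f}\le1\}$ is weakly bounded: for $\xi\in F'$, hypothesis (b) gives $\modulus{W'\xi}\le m\eta$ for some $m$, so $\xi$ is bounded by $m$ on this set. By uniform boundedness and scaling, there is $M>0$ with
\[
	\norm{Wf}\le M\duality{\eta}{f}\qquad\text{for all }f\in E_+.
\]
Let $f\in E_+$ and $t\ge t_1+t_2$. By~\eqref{eq:limit}, we have $PWf=PTf=\duality{\psi}{Tf}x$. Lemma~\ref{lem:order}, applied to $V=Se^{t_1A}$ and $y=e^{(t-t_1-t_2)A}Wf$, therefore gives
\[
	Se^{tA}Tf\ge\Big(c-CM\norm{e^{(t-t_1-t_2)A}-P}\Big)\duality{\eta}{f}v.
\]
The factor in parentheses is independent of $f$, and by Step 1 it is at least $c/2$ for all large $t$.
\end{proof}

We finish by comparing our statements with the wording in~\cite{Arora}.

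\begin{remarks}
\label{rem:normalization}
(a) In~\cite{Arora}, the eigenvectors $x$ and $\psi$ are arbitrary subject to $Sx\gg_v0$ and $T'\psi\gg_\eta0$, and the proofs rescale them so that $\duality{\psi}{x}=1$. This rescaling is harmless if $\kappa:=\duality{\psi}{x}>0$, but that condition does not follow from the other hypotheses. For example, take $E=G=\bbC$ and $F=\bbC^2$, let $S$ and $T$ be the projection onto and the inclusion of the first coordinate, and let $u=\phi=(1,0)$. With
\[
	A=\begin{pmatrix}-2&-1\\2&1\end{pmatrix},\qquad x=(1,-2),\qquad\psi=(1,1),
\]
all other hypotheses of both theorems hold, yet $Se^{tA}T=2e^{-t}-1$.

In fact, $\kappa>0$ is necessary for each of the conclusions, unless $v=0$ or $E=\{0\}$. To see this, drop the normalization and let $s(A)=0$. The semigroup still converges strongly, by hypothesis or by Step~1, which does not involve $\psi$. The argument for~\eqref{eq:limit} shows that $\kappa\ne0$ and that, for $f>0$,
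\[
	\lim_{t\to\infty}Se^{tA}Tf=\lim_{\lambda\downarrow0}\lambda S\Res(\lambda,A)Tf=\kappa^{-1}\duality{T'\psi}{f}Sx.
\]
Since $\duality{T'\psi}{f}Sx>0$, this limit is positive only if $\kappa>0$. In the exceptional cases the conclusions are trivial for any $\kappa$. Indeed, they are vacuous for $E=\{0\}$, and for $v=0$ the hypotheses force $Se^{t_1A}=0$ or $S=0$.

(b) The lower bounds in~\cite{Arora} are proved for $s(A)=0$ and stated without the factor $e^{-ts(A)}$. For $s(A)\ge0$, they follow from ours. For $s(A)<0$, we have $e^{tA}\to0$ strongly, so the factor cannot be omitted if $v\ne0$ and $f>0$. It has no effect on eventual strong positivity.
\end{remarks}

\end{document}
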